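\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
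\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Big polynomial rings with arbitrary coefficient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman, Sam, and Snowden proved that the graded inverse limit of the rings $A[x_1,\ldots,x_n]$ is a polynomial ring when $A$ is a field. We study this limit for an arbitrary commutative ring $A$. For every domain $A$ its generic fiber is a polynomial ring, which solves a problem they left open. For every noetherian ring $A$ the limit itself is a filtered colimit of polynomial $A$-algebras. We also find all rings $A$ for which it is a polynomial $A$-algebra, and all sequences of noetherian rings for which the corresponding ultraproduct is a filtered colimit of polynomial algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix an infinite set $\cU$. For a commutative ring $A$, let $\bR_A$ be the graded ring whose degree $n$ elements are the formal sums $\sum c_e x^e$, where $c_e \in A$ and $x^e$ runs over all degree $n$ monomials in variables $\{x_i\}_{i \in \cU}$. This is the graded inverse limit of the polynomial rings over $A$ in finitely many of the $x_i$. If $A$ is a domain with fraction field $K$, put $\bR_A^{\flat}=K \otimes_A \bR_A$. This is the subring of $\bR_K$ formed by the elements whose coefficients have a common denominator.

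Erman, Sam, and Snowden showed that $\bR_{\bk}$ is a polynomial ring for perfect fields $\bk$ in \cite{ess1}, and for all fields in \cite[Theorem~1.1]{ess2}. Their most general result \cite[\S 6.2]{ess2} says that $\bR_A^{\flat}$ is a polynomial ring if $K$ has characteristic~0, or if $K$ has characteristic $p$ and $A$ satisfies a condition $(C_{\kappa})$ that bounds the denominators of certain $p$th roots. This condition fails for $A=\bF_p[t_i^2,t_i^3]_{i \ge 1}$, and they posed that case as an open problem \cite[\S 6.3]{ess2}. Our first theorem removes the condition.

\begin{theorem} \label{thm:bounded}
For every domain $A$, the ring $\bR_A^{\flat}$ is a polynomial $K$-algebra. More generally, so is every graded $K$-subalgebra of $\bR_K$ that is stable under the Hasse derivatives with respect to the variables.
\end{theorem}

Our second theorem describes $\bR_A$ before passing to the generic fiber. Call a graded $A$-algebra {\bf ind-polynomial} if it is a filtered colimit of finitely generated polynomial $A$-algebras.

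\begin{theorem} \label{thm:rings}
Let $A$ be a non-zero commutative ring.
\begin{itemize}
\item[(a)] If $A$ is noetherian then $\bR_A$ is ind-polynomial. If $A$ is a noetherian domain then $\bR_A$ is the directed union of its finitely generated polynomial $A$-subalgebras.
\item[(b)] If $\bR_{A'}$ is ind-polynomial over $A'$ for every finite $A$-algebra $A'$ then $A$ is noetherian.
\item[(c)] $\bR_A$ is a polynomial $A$-algebra if and only if $A$ is artinian and the cardinal $|A/\fm|^{|\cU|}$ is the same for all maximal ideals $\fm$.
\end{itemize}
\end{theorem}

When $A$ is a field, each of these theorems recovers \cite[Theorem~1.1]{ess2}. The ultraproduct theorem of \cite[\S 6.5]{ess2} also extends, but to a smaller class of rings. Let $\rk(A)$ be the least $g$ such that every ideal of $A$ can be generated by $g$ elements, or $\infty$ if there is no such $g$. For instance, Dedekind domains and their quotients have $\rk(A) \le 2$.

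\begin{theorem} \label{thm:ultra}
Let $\{A_i\}_{i \in \bN}$ be noetherian rings, and fix a non-principal ultrafilter on $\bN$. The graded ultraproduct $\bS$ of the rings $A_i[x_1,x_2,\ldots]$ is ind-polynomial over $\bS_0$ if and only if there is an integer $g$ such that $\rk(A_i) \le g$ for almost all $i$.
\end{theorem}

\subsection{Motivation}

These results relate to earlier work in three ways.

(a) The ring $\bR_A^{\flat}$ is the main tool in the geometric proof \cite[\S 5]{ess1} of Stillman's conjecture, which was first proved in \cite{ah}. There $A$ is the coordinate ring of an infinite dimensional variety, so its fraction field can be very far from perfect. One aim of \cite{ess2} was to prove polynomiality for all domains arising in this way without enlarging $K$, and this was achieved only for some of them. Theorem~\ref{thm:bounded} covers them all. It also settles the undecided example in \cite[\S 6.4]{ess2}.

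(b) Snowden \cite{snowden} studied the case $A=\bC[\![t]\!]$. He proved that $\bR_K$ is a polynomial algebra over $\bR_A^{\flat}$. He also showed that $\bR_A$, although not polynomial, has a good theory of heights, and asked for a more precise sense in which it resembles a polynomial ring. Theorem~\ref{thm:rings}(a) provides one, over every noetherian ring. (For a passage from fields to rings in the related setting of topological noetherianity, see \cite{bdd}.)

(c) The degree~1 part of $\bR_A$ is the product $A^{\cU}$. By theorems of Chase \cite{chase}, all products of copies of $A$ are flat exactly when $A$ is coherent, and projective exactly when $A$ is artinian. By the Govorov--Lazard theorem \cite{lazard}, flat modules are the filtered colimits of finite free modules. Theorem~\ref{thm:rings} is a non-linear counterpart of these results. The analogy has a limit: $\bR_A$ need not be ind-polynomial for coherent $A$ (Example~\ref{ex:coherent}). We do not classify the individual non-noetherian rings for which it is.

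\subsection{Overview of proof}

The method of \cite{ess1,ess2} is to differentiate a relation of minimal degree, and we take this idea from those papers. In characteristic~$p$, their criteria require a description of the elements killed by the first order parts $\partial^1$ of a family of Hasse derivations. In \cite{ess2} the description is given in terms of a factorization of Frobenius, and verifying it for $\bR_A^{\flat}$ is what requires $(C_{\kappa})$.

Our criterion needs no such description. Over a field, it says that a connected graded algebra $R$ is polynomial as soon as no non-zero element of positive degree is killed by \emph{all} the operators $\partial^i$, where $i \ge 1$ and $\partial$ runs over the Hasse derivations of negative degree. This hypothesis passes to stable subalgebras, which gives Theorem~\ref{thm:bounded} at once. Over a general ring $A$, we impose the same hypothesis on $N \otimes_A R$ for every module $N$, and conclude that $R$ is ind-polynomial (Theorem~\ref{thm:poly}). For finitely generated algebras over a field, statements of this kind are classical: compare Seidenberg's work on derivations and the singular locus \cite{seidenberg}, and Hironaka's on subalgebras stable under differential operators \cite{hironaka}.

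The proof is an induction on degree. At stage $n$ we have an ind-polynomial algebra $P$, generated in degrees $<n$, and a map $P \to R$ that is bijective in those degrees. The Hasse derivations lift to $P$, and a relation $F$ of degree $n$ is invariant under the lifts. We then pass to K\"ahler differentials. The form $\rd F$ is invariant too, and a filtration of $\Omega_{P/A}$ shows that it must vanish. Since $P$ is ind-polynomial, the kernel of $\rd$ is known, and we reduce to the case where $F$ is a polynomial in $p$th powers of the variables. Dividing the exponents by $p$ gives an invariant of lower degree, which is zero. Thus Frobenius is only ever factored on $P$, where this is automatic, and never on $R$.

\subsection{Notation and conventions}

Rings are commutative, $A$ denotes the base ring, and $\otimes$ means $\otimes_A$. A graded $A$-algebra $R$ is graded by $\bN$ and has $R_0=A$, and homomorphisms of such algebras preserve degree. The variables of a polynomial algebra are homogeneous of positive degree. We put $Q(R)=R_+/R_+^2$, and write $Q_n(R)$ for its degree $n$ part. The minimal number of generators of a module $M$ is $\mu(M)$, and its length is $\ell(M)$. ``Almost all'' means all indices in some member of the ultrafilter.

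\section{Ind-polynomial algebras}

We begin with some consequences of being ind-polynomial, and then give a way to recognize the property.

\begin{proposition} \label{prop:basic}
Let $R$ be an ind-polynomial $A$-algebra.
\begin{itemize}
\item[(a)] $R$ and $Q(R)$ are flat over $A$, and every base change of $R$ is ind-polynomial.
\item[(b)] If homogeneous elements $f_i \in R_+$ map to a basis of $Q(R)$ then $R$ is the polynomial algebra on the $f_i$.
\item[(c)] If $A$ is an artinian local ring then $R$ is polynomial.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) holds for polynomial algebras and passes to filtered colimits. For the same reason, the natural map $\Sym^j(Q(R)) \to R_+^j/R_+^{j+1}$ is bijective for all $j$. In (b), the map $A[X_i] \to R$ with $X_i \mapsto f_i$ therefore induces a bijection on the quotients of successive powers of the irrelevant ideals. These filtrations are finite in each degree, so the map is bijective. Part (c) follows because flat modules over an artinian local ring are free.
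\end{proof}

\begin{lemma} \label{lem:flatdomain}
Let $A$ be a domain and let $M$ be a flat $A$-module of infinite rank. Then every finite subset of $M$ lies in a finitely generated free submodule.
\end{lemma}

\begin{proof}
A subscript $K$ denotes base change to $K=\Frac(A)$. Let $u \colon A^r \to M$ be linear. Apply the equational criterion for flatness to finitely many elements of $\ker(u)$ that span $\ker(u_K)$. This gives a factorization $u=wv$, with $v \colon A^r \to A^m$, such that $w_K$ is injective on $V=\im(v_K)$. Choose $\lambda \colon A^m \to A^c$ with $\ker(\lambda_K)=V$. As $M$ has infinite rank, there is a map $w' \colon A^c \to M$ such that $w'_K$ is injective and $\im(w'_K) \cap \im(w_K)=0$. Then $w+w'\lambda$ is injective, and its image contains $\im(u)$ since $(w+w'\lambda)v=u$.
\end{proof}

\begin{proposition} \label{prop:union}
Let $R$ be an ind-polynomial algebra over a domain $A$, and suppose $Q_n(R)$ has infinite rank for all $n \ge 1$. Then every finite subset of $R$ lies in a finitely generated polynomial $A$-subalgebra.
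\end{proposition}

\begin{proof}
Let $E$ be a finite set of homogeneous elements of degree $\le n$. We show by induction on $n$ that $E \subset A[g_1,\ldots,g_s]$, where the $g_j$ are homogeneous of positive degree $\le n$ and linearly independent in $Q(R)$. The case $n=0$ is trivial. For $n>0$, Lemma~\ref{lem:flatdomain} gives $g_1,\ldots,g_m \in R_n$, linearly independent in $Q_n(R)$, such that each element of $E \cap R_n$ is a linear combination of the $g_j$ plus a polynomial in elements of degree $<n$. Now apply the inductive hypothesis to these finitely many elements of degree $<n$ together with $E \setminus R_n$. Finally, the $g_j$ are algebraically independent by Proposition~\ref{prop:basic}(b) applied to $\Frac(A) \otimes R$.
\end{proof}

\begin{definition}
A {\bf chart} of a graded $A$-algebra $R$ is a homomorphism $\alpha \colon B \to R$ from a finitely generated polynomial $A$-algebra. A {\bf relation} is a homogeneous element of $\ker(\alpha)$. A morphism of charts is a homomorphism commuting with the maps to $R$. For $1 \le n \le \infty$, let $\cC_n$ be the (essentially small) category of charts whose variables all have degree $<n$.
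\end{definition}

For $m \ge 0$, consider the following statement about $R$:
\begin{itemize}
\item[$\sA_m$:] Every relation of degree $m$, in any chart $B$, is sent to~0 by some morphism of charts $B \to B'$.
\end{itemize}
The statement $\sA_0$ is trivially true. The next result is modeled on the proof of the Govorov--Lazard theorem.

\begin{proposition} \label{prop:charts}
Let $1 \le n \le \infty$, and suppose $\sA_m$ holds for all $m<n$. Then $\cC_n$ is filtered, and the map $\varinjlim_{B \in \cC_n} B \to R$ is bijective in degrees $<n$. In particular, if $\sA_m$ holds for all $m$ then $R$ is ind-polynomial.
\end{proposition}

\begin{proof}
Suppose $B \in \cC_n$ and $B \to B'$ is a morphism of charts. Its image lies in the subalgebra generated by the variables of $B'$ of degree $<n$, which is an object of $\cC_n$. Hence any finite set of relations of degree $<n$ in $B$ is killed by a morphism in $\cC_n$.

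The category $\cC_n$ contains $A$, and any two objects map to their tensor product. Two morphisms $u,v \colon B \to C$ become equal once we kill the relations $u(X)-v(X)$, for $X$ a variable of $B$. So $\cC_n$ is filtered. In degrees $<n$, the map to $R$ is injective by the first paragraph, and surjective because of the charts with one variable.
\end{proof}

\section{Hasse derivations}

We only need Hasse derivations of negative degree, so we build this into the definition.

\begin{definition}
A {\bf Hasse derivation} on a graded $A$-algebra $R$ is a homomorphism of graded $A$-algebras
\[
\partial \colon R \to R[t], \qquad \partial(f)=\sum_{i \ge 0} \partial^i(f) t^i,
\]
such that $\partial^0=\id$, where $t$ is a variable of some positive degree.
\end{definition}

Each $\partial^i$ is $A$-linear, so it acts on $N \otimes R$ for any $A$-module $N$. It lowers degree if $i \ge 1$.

\begin{example} \label{ex:hasse}
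Let $R$ be $\bR_A$ or a polynomial algebra $A[x_i]_{i \in I}$. The substitution $x_i \mapsto x_i+t$ is a Hasse derivation $\partial_i$, the {\bf Hasse derivative} with respect to $x_i$. It also acts on formal sums $F=\sum v_e x^e$ with coefficients in a module. If $e_i>0$ then $v_e$ is the coefficient of $x^e/x_i^{e_i}$ in $\partial_i^{e_i}(F)$. So a sum of positive degree that is killed by $\partial_i^j$ for all $i$ and all $j \ge 1$ is zero.
\end{example}

In the rest of this section, $P$ is an ind-polynomial $A$-algebra and $\Omega=\Omega_{P/A}$, graded so that $\rd \colon P \to \Omega$ preserves degree. A Hasse derivation $\partial$ on $P$ induces a map $\Omega \to \Omega_{P[t]/A[t]}=\Omega[t]$. Its components are $A$-linear, commute with $\rd$, and are given by
\begin{equation} \label{eq:omega}
\partial^i(g \, \rd f)=\sum_{a+b=i} \partial^a(g) \, \rd(\partial^b f).
\end{equation}
Let $\Omega^{\le e}$ be the $P$-submodule of $\Omega$ generated by the $\rd f$ with $\deg(f) \le e$. Note that $\Omega^{\le 0}=0$.

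\begin{proposition} \label{prop:filt}
For every $A$-module $N$ and every $e \ge 1$, there is an exact sequence
\[
0 \to N \otimes \Omega^{\le e-1} \to N \otimes \Omega^{\le e} \to N \otimes Q_e(P) \otimes P \to 0.
\]
It is compatible with every Hasse derivation on $P$, where the action on the last term is through the factor $P$ alone.
\end{proposition}

\begin{proof}
By the Leibniz rule, $f \otimes g \mapsto g \, \rd f$ defines a natural map $Q_e(P) \otimes P \to \Omega^{\le e}/\Omega^{\le e-1}$. If $P$ is polynomial then $\Omega^{\le e}$ is free on the differentials of the variables of degree $\le e$. In that case the map is bijective and the sequence is split exact. All the terms commute with filtered colimits in $P$, so the sequence is exact in general. For the compatibility, note that when $\deg(f) \le e$, the terms of \eqref{eq:omega} with $b>0$ lie in $\Omega^{\le e-1}$.
\end{proof}

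\begin{proposition} \label{prop:frob}
Let $N$ be an $A$-module killed by a prime number $p$. Let $N'$ be the group $N$ with $a \in A$ acting by $a^p$. Then $\sigma(v \otimes f)=v \otimes f^p$ defines an exact sequence of abelian groups
\[
0 \to N' \otimes P \xrightarrow{\ \sigma\ } N \otimes P \xrightarrow{\ \rd\ } N \otimes \Omega.
\]
Moreover, $\partial^{pi} \circ \sigma=\sigma \circ \partial^i$ for every Hasse derivation $\partial$ on $P$ and every $i$.
\end{proposition}

\begin{proof}
Since $pN=0$, the module $N'$ and the map $\sigma$ are well-defined, and
\[
\partial(v \otimes f^p)=v \otimes \partial(f)^p=\sum_i (v \otimes \partial^i(f)^p)\, t^{pi}.
\]
This proves the last assertion. For exactness, we may assume $P$ is polynomial, by taking filtered colimits. Then $\sigma(\sum v_e X^e)=\sum v_e X^{pe}$, so $\sigma$ is injective. We have $\rd(\sum v_e X^e)=0$ if and only if $e_jv_e=0$ for all $e$ and $j$, that is, if and only if $v_e=0$ whenever $p \nmid e$.
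\end{proof}

The map $\sigma$ is the relative Frobenius, which is one half of the $F$-factorizations of \cite[\S 2]{ess2}.

\section{Separating sets}

\begin{definition}
Let $\cD$ be a set of Hasse derivations on a graded $A$-algebra $R$. An element of $N \otimes R$ (or of $N \otimes \Omega$) is {\bf invariant} if it is killed by $\partial^i$ for all $\partial \in \cD$ and $i \ge 1$. The set $\cD$ is {\bf separating in degree $n$} if, for every $A$-module $N$, the only invariant in $N \otimes R_n$ is~0. It is {\bf separating} if this holds for all $n \ge 1$.
\end{definition}

If $A$ is a field then it suffices to check the case $N=A$, as every module is free. By Example~\ref{ex:hasse}, the Hasse derivatives form a separating set on any polynomial algebra.

\begin{proposition} \label{prop:flat}
If $R$ has a separating set of Hasse derivations then $R$ is flat over $A$.
\end{proposition}

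\begin{proof}
Let $n \ge 1$ and suppose $R_j$ is flat for $j<n$. Let $M \subset N$ be modules, and let $F$ lie in the kernel of $M \otimes R_n \to N \otimes R_n$. For $i \ge 1$, the element $\partial^i(F)$ lies in the corresponding kernel in a lower degree, which is zero. So $F$ is invariant, and $F=0$.
\end{proof}

The next result is the key step of the paper.

\begin{proposition} \label{prop:key}
Let $n \ge 1$, and let $P$ be an ind-polynomial $A$-algebra generated in degrees $<n$. If a set of Hasse derivations on $P$ is separating in degrees $1,\ldots,n-1$ then it is separating in degree $n$.
\end{proposition}

\begin{proof}
Let $N$ be any module. We have $\Omega=\Omega^{\le n-1}$. By Proposition~\ref{prop:filt}, $N \otimes \Omega$ thus has a finite filtration, compatible with the Hasse derivations, whose quotients in degree $n$ are
\[
(N \otimes Q_e(P)) \otimes P_{n-e}, \qquad 1 \le e \le n-1.
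\]
These have no non-zero invariants, by the hypothesis applied to the modules $N \otimes Q_e(P)$. Hence $N \otimes \Omega_n$ has none either. Since $\rd$ preserves invariance, we conclude that
\begin{equation} \label{eq:closed}
\rd F=0 \quad \text{for every module $N$ and every invariant $F \in N \otimes P_n$.}
\end{equation}

Suppose $F \in N \otimes P_n$ is a non-zero invariant. The Euler derivation $f \mapsto \deg(f) f$ factors through $\rd$, so \eqref{eq:closed} gives $nF=0$. After replacing $F$ by a non-zero integer multiple of itself, we have $pF=0$ for some prime $p$ dividing $n$. Let $N[p]$ be the kernel of $p$ on $N$. As $P$ is flat, $N[p] \otimes P$ is the kernel of $p$ on $N \otimes P$. We may therefore replace $N$ by $N[p]$.

Apply \eqref{eq:closed} to this new module. By Proposition~\ref{prop:frob}, $F=\sigma(G)$ for some $G \in N' \otimes P_{n/p}$. For $i \ge 1$ we have $\sigma(\partial^i G)=\partial^{pi}(F)=0$, and $\sigma$ is injective, so $G$ is invariant. Since $1 \le n/p<n$, we get $G=0$. Thus $F=0$, a contradiction.
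\end{proof}

\section{The polynomiality theorem}

\subsection{Statement and reductions}

Our criterion is the following.

\begin{theorem} \label{thm:poly}
Let $A$ be any ring. A graded $A$-algebra that has a separating set of Hasse derivations is ind-polynomial.
\end{theorem}

Combining it with Proposition~\ref{prop:basic}(c) and Example~\ref{ex:hasse} gives:

\begin{corollary} \label{cor:poly}
A graded algebra over a field, or over an artinian local ring, is polynomial if and only if it has a separating set of Hasse derivations.
\end{corollary}

Let $\cD$ be a separating set on $R$. By Proposition~\ref{prop:charts}, it is enough to prove $\sA_n$ for all $n$. Fix $n \ge 1$, and assume $\sA_m$ for all $m<n$. Put
\[
P=\varinjlim_{B \in \cC_n} B,
\]
and let $\pi \colon P \to R$ be the natural map. By Proposition~\ref{prop:charts}, $P$ is ind-polynomial and $\pi$ is bijective in degrees $<n$. Since $P$ is generated in degrees $<n$, we have $\pi(P_n)=(R_+^2)_n$.

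\subsection{Proof of $\sA_n$}

We first move the Hasse derivations to $P$.

\begin{lemma}
For each $\partial \in \cD$ there is a Hasse derivation $\tilde{\partial}$ on $P$ with $\pi \circ \tilde{\partial}^i=\partial^i \circ \pi$ for all $i$.
\end{lemma}

\begin{proof}
Let $T' \to T$ be a homomorphism of graded $A$-algebras that is bijective in degrees $<n$. For $B \in \cC_n$, every homomorphism $B \to T$ lifts uniquely to $T'$. By uniqueness, the same holds for the colimit $P$. Applying this to $P[t] \to R[t]$, we can lift $\partial \circ \pi$ to a homomorphism $\tilde{\partial} \colon P \to P[t]$. Both $\tilde{\partial}^0$ and $\id_P$ lift $\pi$ along $P \to R$, so they are equal.
\end{proof}

\begin{lemma} \label{lem:pure}
The map $N \otimes P_n \to N \otimes R_n$ is injective for every $A$-module $N$, and $Q_n(R)$ is flat.
\end{lemma}

\begin{proof}
The lifts $\tilde{\partial}$ form a set that is separating in degrees $1,\ldots,n-1$, because $\pi$ is bijective in degrees $<n$. By Proposition~\ref{prop:key}, this set is also separating in degree $n$. Suppose $F \in N \otimes P_n$ is killed by $\pi$. For $i \ge 1$, the element $\tilde{\partial}^i(F)$ is killed by $\pi$ and has degree $<n$, so it vanishes. Thus $F$ is invariant, and $F=0$.

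It follows that $0 \to P_n \to R_n \to Q_n(R) \to 0$ is exact and remains so after tensoring with any module. As $R_n$ is flat (Proposition~\ref{prop:flat}), so is $Q_n(R)$.
\end{proof}

\begin{lemma}
Statement $\sA_n$ holds.
\end{lemma}

\begin{proof}
Let $F$ be a relation of degree $n$ in a chart $\alpha \colon B \to R$. Write $B=B^-[X_1,\ldots,X_r] \otimes B^+$, where the $X_i$ are the variables of degree $n$, and $B^-$ and $B^+$ are generated by those of degree $<n$ and $>n$. Then $F=G+\sum_i a_iX_i$ with $G \in B^-_n$ and $a_i \in A$. The sum $\sum_i a_i \alpha(X_i)$ vanishes in the flat module $Q_n(R)$. By the equational criterion, there are $g_1,\ldots,g_s \in R_n$, $b_{ij} \in A$, and $h_i \in P_n$ with
\[
\alpha(X_i)=\pi(h_i)+\sum_j b_{ij}g_j, \qquad \sum_i a_ib_{ij}=0.
\]
The chart $B^-$ belongs to $\cC_n$, so it has a canonical map $\iota \colon B^- \to P$. The element $\iota(G)+\sum_i a_ih_i$ of $P_n$ maps to $\alpha(F)=0$ in $R$, and so it is zero by Lemma~\ref{lem:pure}. Since $\cC_n$ is filtered, there are a morphism $\beta \colon B^- \to C$ in $\cC_n$ and elements $H_i \in C_n$ representing the $h_i$ such that $\beta(G)+\sum_i a_iH_i=0$.

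Let $B'=C[Y_1,\ldots,Y_s] \otimes B^+$, made into a chart by $Y_j \mapsto g_j$. Define $B \to B'$ by $\beta$ on $B^-$, by the identity on $B^+$, and by $X_i \mapsto H_i+\sum_j b_{ij}Y_j$. This is a morphism of charts, and it kills $F$.
\end{proof}

This finishes the induction, and with it the proof of Theorem~\ref{thm:poly}.

\section{Applications}

\subsection{Bounded inverse limit rings}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $R \subset \bR_K$ be a graded $K$-subalgebra stable under all the operators $\partial_i^j$. By Example~\ref{ex:hasse}, the restrictions of the $\partial_i$ have no non-zero invariant in $R_+$. Since $K$ is a field, they form a separating set, and so $R$ is polynomial by Corollary~\ref{cor:poly}. The operators $\partial_i^j$ are $K$-linear and preserve $\bR_A$, so this applies to $R=\bR_A^{\flat}$.
\end{proof}

\subsection{Inverse limit rings}

To prove Theorem~\ref{thm:rings}(a), we need to know that $\bR_A$ has many generators in each degree.

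\begin{lemma} \label{lem:size}
If $A$ is a domain then $A^{\cU}$ embeds into $Q_n(\bR_A)$ for all $n \ge 1$. If $\bk$ is a field then $Q_n(\bR_{\bk})$ and $\bR_{\bk}$ both have dimension $|\bk|^{|\cU|}$ as vector spaces.
\end{lemma}

\begin{proof}
Among the $x_i$, choose distinct variables $y_{u,j,l}$ for $u \in \cU$, $j \ge 1$, and $1 \le l \le n$. For $c \in A^{\cU}$, put
\[
f_c=\sum_{u \in \cU} \sum_{j \ge 1} c_u \, y_{u,j,1} \cdots y_{u,j,n}.
\]
We claim that $f_c$ is non-zero in $Q_n(\bR_A)$ if some $c_u$ is non-zero. We may assume $A$ is a field and $n \ge 2$. Suppose $f_c=\sum_{k=1}^s g_kh_k$ with $g_k$ and $h_k$ homogeneous of positive degree. Set all variables to~0 except the $y_{u,j,l}$ with this $u$ and $j \le 2s+1$. The partial derivatives of the resulting polynomial lie in a proper ideal with $2s$ generators. Up to scalars, they include the regular sequence $\{y_{u,j,2} \cdots y_{u,j,n}\}_j$ of length $2s+1$. This contradicts Krull's height theorem, and proves the claim.

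Each graded piece of $\bR_{\bk}$ of positive degree is isomorphic to $\bk^{\cU}$, which has dimension $|\bk|^{|\cU|}$ by the Erd\H{o}s--Kaplansky theorem. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(a)]
Let $A$ be noetherian and let $X$ be a set. The map $N \otimes A^X \to N^X$ is bijective when $N$ is finitely generated. Writing an arbitrary module $N$ as the union of its finitely generated submodules, we see that the map is always injective. Thus an element of $N \otimes \bR_A$ is determined by its coefficients in $N$. By Example~\ref{ex:hasse}, the Hasse derivatives form a separating set, and so $\bR_A$ is ind-polynomial by Theorem~\ref{thm:poly}. The statement for domains now follows from Proposition~\ref{prop:union} and Lemma~\ref{lem:size}.
\end{proof}

In the examples below, $x_1,x_2,\ldots$ are distinct variables among the $x_i$. The first shows that ``ind-polynomial'' cannot be improved to ``the symmetric algebra of a flat graded module.''

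\begin{example}
The quadric $q=\sum_{i \ge 1} 2^i x_i^2$ has infinite rank, so its class in $Q_2(\bR_{\bZ})$ is non-zero. Deleting finitely many terms does not change this class, so it is divisible by every power of~2. No non-zero element of $\bR_{\bZ}$ has this property. Hence $Q(\bR_{\bZ})$ does not embed into $\bR_{\bZ}$, and $\bR_{\bZ}$ is not the symmetric algebra of any graded abelian group.
\end{example}

\subsection{More on the noetherian hypothesis}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(b)]
Suppose $A$ is not noetherian, and let $J=(a_1,a_2,\ldots)$ be an ideal that is not finitely generated. Put $A'=A[\epsilon]/(\epsilon^2,J\epsilon)$. The annihilator of $\epsilon$ in $A'$ is $\fa=J+(\epsilon)$, and $\epsilon$ kills $f=\sum_i a_ix_i$. If $\bR_{A'}$ were flat over $A'$ then $f$ would lie in $\fa \bR_{A'}$. All the $a_i$ would then lie in a finitely generated ideal contained in $\fa$. Reducing modulo $\epsilon$, we would find that $J$ is finitely generated. So $\bR_{A'}$ is not flat, and hence not ind-polynomial.
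\end{proof}

Flatness is not the only obstruction.

\begin{example} \label{ex:coherent}
Let $A$ be the ring of eventually constant sequences in a field. It is von Neumann regular, so it is coherent and all of its modules are flat. Let $e_i \in A$ be the idempotent supported at $i$, and let $\fm$ be the maximal ideal generated by the $e_i$. Put
\[
f=\sum_{i \text{ odd}} e_ix_i, \qquad h=\sum_{i \text{ even}} e_ix_i.
\]
Then $fh=0$. The coefficients of an element of $\fm \bR_A$ are supported on a common finite set, so neither $f$ nor $h$ lies in $\fm \bR_A$. Thus $\bR_A/\fm \bR_A$ is not a domain, and $\bR_A$ is not ind-polynomial by Proposition~\ref{prop:basic}.
\end{example}

\subsection{Artinian rings}

The following lemma is a countable version of Chase's theorem \cite{chase}. Rings for which $A^{\bN}$ is free were studied by O'Neill \cite{oneill}, and we claim no novelty for the module theory in this subsection. We include a proof for completeness.

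\begin{lemma} \label{lem:chase}
If $\Pi=A^{\bN}$ is a projective $A$-module then $A$ is artinian.
\end{lemma}

\begin{proof}
Choose a dual basis, that is, elements $v_{\beta} \in \Pi$ and linear maps $\lambda_{\beta} \colon \Pi \to A$ such that each $w \in \Pi$ has only finitely many $\lambda_{\beta}(w) \ne 0$, and $w=\sum_{\beta} \lambda_{\beta}(w)v_{\beta}$. All but countably many $\lambda_{\beta}$ kill every finitely supported sequence. For any maximal ideal $\fm$, there are uncountably many $\beta$ with $\lambda_{\beta}(\Pi) \not\subset \fm$, since the corresponding $v_{\beta}$ span $(A/\fm)^{\bN}$.

Suppose $(b_1) \supsetneq (b_2) \supsetneq \cdots$ is a chain of principal ideals, and let $\fm_n$ be a maximal ideal containing $(b_{n+1}):b_n$. We can recursively choose distinct indices $\beta_n$ and elements $w_n \in \Pi$ such that $\lambda_{\beta_n}$ kills $w_1,\ldots,w_{n-1}$ and all finitely supported sequences, while $\lambda_{\beta_n}(w_n) \notin \fm_n$. We may assume that the first $n$ coordinates of $w_n$ vanish. Then $w=\sum_n b_nw_n$ is defined, and $\sum_{j>n} b_jw_j \in b_{n+1}\Pi$. Hence
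\[
\lambda_{\beta_n}(w) \equiv b_n\lambda_{\beta_n}(w_n) \not\equiv 0 \pmod{b_{n+1}}
\]
for all $n$, which is impossible.

So $A$ satisfies the descending chain condition on principal ideals. By Bass's theorem \cite[Theorem~P]{bass}, such a ring is a finite product of local rings with $T$-nilpotent maximal ideals. We may thus assume that $A$ is local, that its maximal ideal $\fm$ is nil, and that $\fm M=M$ implies $M=0$ for all modules $M$. Let $(b)$ be a minimal non-zero principal ideal, so that $b$ has annihilator $\fm$. The kernel of $b$ on $\Pi$ consists of the sequences with entries in $\fm$, and by flatness it equals $\fm \Pi$. So every countable subset of $\fm$ lies in a finitely generated proper ideal. Therefore $\fm/\fm^2$ is finite dimensional. It follows that $\fm$ is finitely generated, hence nilpotent, and $A$ is artinian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(c)]
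Suppose $\bR_A$ is polynomial. Then it is a free $A$-module with $A^{\bN}$ as a summand, so $A$ is artinian by Lemma~\ref{lem:chase}. Each maximal ideal $\fm$ is finitely generated, and so $\bR_A/\fm \bR_A=\bR_{A/\fm}$. By Lemma~\ref{lem:size}, the cardinal $|A/\fm|^{|\cU|}$ is the rank of $\bR_A$, which does not depend on $\fm$.

Conversely, let $A$ be artinian with local factors $A_1,\ldots,A_r$, and suppose $|A/\fm|^{|\cU|}=\kappa$ for all $\fm$. Each $\bR_{A_j}$ is a polynomial $A_j$-algebra by part (a) and Proposition~\ref{prop:basic}(c). Reducing modulo the maximal ideal and using Lemma~\ref{lem:size}, we see that it has exactly $\kappa$ variables in each positive degree. Matching up these variables exhibits $\bR_A=\prod_j \bR_{A_j}$ as a polynomial $A$-algebra.
\end{proof}

\subsection{Ultraproducts}

We finish with Theorem~\ref{thm:ultra}. Graded ultraproducts are formed degree by degree, as in \cite[\S 4]{ess1}. The obstruction to being ind-polynomial will come from colon ideals, so for any ring $A$ we put
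\[
c(A)=\sup \mu\big((u,v):J\big),
\]
where the supremum is over $u,v \in A$ and finitely generated ideals $J$. Clearly $c(A) \le \rk(A)$. A bound $c(A) \le s$ passes to localizations and to ultraproducts, as these operations commute with colons by finitely generated ideals. We first show that for noetherian rings, $c(A)$ controls $\rk(A)$.

\begin{lemma} \label{lem:dimtwo}
Let $A \to C$ be a homomorphism to a two-dimensional noetherian local ring, and suppose $u,v \in A$ map to a system of parameters. Then $c(A)=\infty$. In particular, a noetherian ring with $c(A)<\infty$ has dimension $\le 1$.
\end{lemma}

\begin{proof}
Replace $C$ by the normalization of a two-dimensional quotient domain of its completion. Then $C$ is a Cohen--Macaulay local ring, so $u,v$ is a regular sequence on $C$. Put $\fq=(u,v)$ and $\fa=(u^m,v^m):\fq^m$, as ideals of $A$. We have $\fq^{m-1} \subset \fa$.

The $\fq$-adic associated graded ring of $C$ is $(C/\fq C)[U,V]$. As $U^m,V^m$ is a regular sequence, that of $C/(u^m,v^m)$ is $(C/\fq C)[U,V]/(U^m,V^m)$. In the latter ring, no non-zero form of degree $\le m-2$ is killed by all monomials of degree $m$. Hence $\fa C \subset \fq^{m-1}C$, and so $\fa C=\fq^{m-1}C$. This ideal needs $m$ generators, so $c(A) \ge m$ for all $m$. For the last statement, localize at a prime of height~2.
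\end{proof}

\begin{lemma} \label{lem:rank}
For each $s$ there is a $g$ such that every noetherian ring with $c(A) \le s$ has $\rk(A) \le g$.
\end{lemma}

\begin{proof}
Such rings have dimension $\le 1$. Forster's theorem \cite{forster} gives $\mu(M) \le \dim(A)+\max_{\fm} \mu(M_{\fm})$ for finitely generated $M$, so it suffices to treat local rings. Suppose $(A_i,\fm_i)$ is a sequence of noetherian local rings with $c(A_i) \le s$ and $\rk(A_i) \to \infty$. The ideal $\fm_i$ is minimal over a principal ideal $(u)$, so it has the form $(u):b$. Thus $\mu(\fm_i) \le s$.

Let $(A,\fm)$ be a non-principal ultraproduct of the $A_i$. Then $c(A) \le s$ and $\fm$ is finitely generated. The completion $\widehat{A}$ is therefore a noetherian local ring \cite[Tag~05GH]{stacks}, with $\widehat{A}/\fm^j\widehat{A}=A/\fm^j$. By prime avoidance, it has a system of parameters drawn from $\fm$. If $\dim(\widehat{A}) \ge 2$ then the quotient by all but two of these parameters contradicts Lemma~\ref{lem:dimtwo}. So $\fm^j \subset (z)+\fm^{j+1}$ for some $z=(z_i) \in \fm$ and some $j$. For almost all $i$, the same holds in $A_i$. Nakayama's lemma then gives $\fm_i^j \subset (z_i)$, and so $\ell(A_i/z_iA_i) \le \binom{s+j}{s}$.

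Fix such an $i$. On finitely generated $A_i$-modules, the function $\chi(M)=\ell(M/z_iM)-\ell(0:_M z_i)$ is additive. It is non-negative, since it vanishes on modules of finite length and $z_i$ is injective on $M/H^0_{\fm_i}(M)$. So every ideal $I$ of $A_i$ satisfies
\[
\mu(I) \le \ell(I/z_iI)=\chi(I)+\ell(0:_I z_i) \le \chi(A_i)+\ell(0:_{A_i} z_i)=\ell(A_i/z_iA_i).
\]
This bounds $\rk(A_i)$ for almost all $i$, a contradiction.
\end{proof}

For the other direction, we need to see all the coefficients of a tuple of forms on a subspace of bounded dimension. Given a tuple $f=(f_1,\ldots,f_r)$ of polynomials over $A$, regard $f$ as one polynomial with coefficients in $A^r$, and let $L(f) \subset A^r$ be the span of these coefficients.

\begin{lemma} \label{lem:restrict}
Suppose $\rk(A) \le g$, and let $f$ be an $r$-tuple of forms of degree $n$ in $A[x_1,x_2,\ldots]$. Put $m=2nrg$. There is a linear substitution $\rho \colon A[x_1,x_2,\ldots] \to A[t_1,\ldots,t_m]$ with $L(\rho f)=L(f)$.
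\end{lemma}

\begin{proof}
Put $L=L(f)$. We have $\mu(L) \le rg$, and $L(\rho f) \subset L$ for every $\rho$. Let $\fm$ be a maximal ideal. The space $L/\fm L$ is spanned by the coefficients of at most $rg$ monomials, which involve at most $nrg$ variables. Send these variables to distinct $t_l$, and all others to~0. This gives a substitution $\rho$ into $nrg$ variables with $L(\rho f)+\fm L=L$. This condition depends only on $\rho$ modulo $\fm$. By the Chinese remainder theorem, a single substitution into $nrg$ variables therefore satisfies it at any given finite set of maximal ideals.

Choose one maximal ideal above each minimal prime, and let $\rho_1$ be a substitution that works at these. The support of $L/L(\rho_1f)$ contains no minimal prime. Since $\dim(A) \le 1$ (Lemma~\ref{lem:dimtwo}), this support is a finite set of maximal ideals. Let $\rho_2$ be a substitution into $nrg$ new variables that works at those. Then $L(\rho_1f)+L(\rho_2f)=L$, and we take $\rho(x_j)=\rho_1(x_j)+\rho_2(x_j)$.
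\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Let $A=\bS_0$, the ultraproduct of the $A_i$. We treat the two directions in turn.

\medskip
\emph{Sufficiency.} Suppose $\rk(A_i) \le g$ for almost all $i$. A translation $x_j \mapsto x_j+a_jt$, with $a_j \in A_i$, is a Hasse derivation on $A_i[x_1,x_2,\ldots]$. Let $\cD$ be the set of Hasse derivations on $\bS$ that are ultraproducts of translations. By Theorem~\ref{thm:poly}, it suffices to show that $\cD$ is separating.

Let $F=\sum_{k=1}^r v_k \otimes f_k \in N \otimes \bS_n$ be invariant, with $n \ge 1$. Apply Lemma~\ref{lem:restrict} to representatives of $(f_1,\ldots,f_r)$, and let $\rho \colon \bS \to A[t_1,\ldots,t_m]$ be the ultraproduct of the resulting substitutions. Write $\rho(f_k)=\sum_{|e|=n} c_{e,k}t^e$. The finite set of exponents $e$ does not depend on $i$, so the conclusion of the lemma provides elements $h_e \in \bS_n$ with
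\[
f_k=\sum_e c_{e,k}h_e \quad \text{for all $k$.}
\]
Let $\partial_l \in \cD$ be the translation by the vector of coefficients of $t_l$ in the substitutions. Then $c_{e,k}=\partial_1^{e_1} \cdots \partial_m^{e_m}(f_k)$. As $F$ is invariant, $\sum_k c_{e,k}v_k=0$ for all $e$. Hence
\[
F=\sum_e \Big(\sum_k c_{e,k}v_k\Big) \otimes h_e=0.
\]

\medskip
\emph{Necessity.} Suppose $\bS$ is ind-polynomial. For each $i$, choose an ideal $\fa_i=(u_i,v_i):J_i$ of $A_i$ with $\mu(\fa_i) \ge \min(i,c(A_i))$. Let $f_i$ be a linear form in $x_1,x_3,\ldots$ whose coefficients generate $\fa_i$, and let $h_i$ be a linear form in $x_2,x_4,\ldots$ whose coefficients generate $J_i$. We drop the subscript to denote ultraproducts. Then $fh \in (u,v)\bS_2$.

The map $\Sym^2(\bS_1) \to \bS_2$ is a filtered colimit of split injections, so it is injective modulo $(u,v)$. Write $\bS_1=M \oplus M'$ according to the parity of the indices of the variables. Since $M \otimes M'$ is a summand of $\Sym^2(\bS_1)$, we find that $f \otimes h$ vanishes in $M \otimes (M'/(u,v)M')$. The class of $h$ in $M'/(u,v)M'$ has annihilator $\fa$, and $M$ is flat. Therefore $f \in \fa M$.

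Write $f$ as a combination of $s$ elements of $M$ with coefficients in $\fa$. For almost all $i$, the $i$th components of these $s$ coefficients generate $\fa_i$. Thus $c(A_i) \le s$ for almost all $i$, and Lemma~\ref{lem:rank} gives the required bound on $\rk(A_i)$.
\end{proof}

The proof of sufficiency works for any index set. Taking the $A_i$ to be fields, we recover the ultraproduct theorem of \cite[\S 6.5]{ess2}.

\end{document}
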